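\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Nz}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\lca}{\mathrm{LCA}}
\newcommand{\ab}{\mathrm{Ab}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}

\title[Algebraic $K$-theory of stable locally convex algebras]
{Algebraic $K$-theory of stable locally convex algebras: short proofs}
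\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}

Locally convex algebras include Banach algebras, the usual algebras of smooth
functions and of differential operators, and all complex algebras of countable
dimension. In this generality there is no functional calculus, and algebraic
$K_0$ is not invariant under smooth homotopies (diffotopies). Cuntz
\cite{CuWeyl} constructed a bivariant theory $kk^{\alg}$ in which this
invariance is built in. Cuntz and Thom \cite{CT} then showed that the two
theories agree after stabilization by a harmonic Banach ideal $\cJ$, such as a
Schatten ideal $\cL_q$ with $q>1$. Their paper has two results headed ``Main
theorem'', 4.2.1 and 6.2.1, the second of which rests on the first.
\begin{itemize}
\item[(A)] A split-exact, $M_2$-stable and weakly $\cJ$-stable functor on
locally convex algebras is diffotopy invariant.
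\item[(B)] $kk_0^{\cJ}(\Cz,A)\cong K_0(A\hot\cJ)$ for all locally convex
algebras $A$.
\end{itemize}
We give short proofs of both under the original hypotheses (Theorems
\ref{mainA} and \ref{mainB}).

Statement (A) descends from a theorem of Higson on $C^*$-algebras
\cite[3.2.2]{Hig}. The proof in \cite{CT} uses abstract Kasparov modules,
Toeplitz operators, functional calculus and a factorization into commutators.
The simplest earlier argument known to us is that of Cuntz, Meyer and
Rosenberg for bornological algebras \cite[Chapter 3]{CMR}; see also
\cite[7.4.1]{AC}. It evaluates a path at the left endpoints, midpoints and
right endpoints of all dyadic intervals. This gives three quasi-homomorphisms,
which are compared by means of a calculus of quasi-homomorphisms developed
beforehand.

We owe the idea of bisection to that argument. What we add is a domain on which
it can be carried out with ordinary homomorphisms. This is the ideal $I$ of
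Lipschitz functions on the square that vanish on the diagonal, a commutative
relative of the algebra $qA$ of \cite{CuKK}. Passing to the two halves of an
interval defines endomorphisms $\lambda_0,\lambda_1$ of $I$, and evaluation at
the dyadic intervals is a single homomorphism $\sigma:I\to\cJ$ with
$$\sigma\;\cong\;\ev_{(0,1)}\oplus\,\sigma\lambda_0\oplus\sigma\lambda_1 .$$
One obtains (A) by cancelling $\sigma$ from this identity. Quasi-homomorphisms
are not needed, and neither are the auxiliary algebras and the rules of
computation that come with them. Apart from direct sums, the argument involves
just one split extension, which does not depend on $\cJ$.

The proof of (B) in \cite{CT} describes $K_0$ by homomorphisms from $q\Cz$ and
rewrites $kk^{\cJ}$ as a limit over inverse Bott maps. In
\cite[Chapter 7]{CMR} the comparison is made once $kk$ is available as a
triangulated category with a universal property and Bott periodicity. A
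generalization to Fr\'echet ideals, which also uses infinitesimal $K$-theory,
is in \cite{CoT2}. We work only with the covariant functors
$kk_n^{\alg}(\Cz,-)$ and their long exact sequence, and make no further use of
the composition product, of the universal property or of Bott periodicity. We
define a natural map in each direction and check the two composites on the
unit class. Reasoning of this Yoneda type goes back to \cite{HigKK}. As in the
purely algebraic comparison theorem \cite[8.2.1]{CoT1}, the suspension is
inverted by an algebra with infinite sums, a device due to Karoubi and Wagoner
\cite{Wag}. We also borrow the view of $kk$-theories as localizations (see
\cite{ER,DM}), but prove the one instance of it that we need.

No result of \cite{CT} is used. We quote the basic properties of $kk^{\alg}$
from the earlier paper \cite{CuWeyl}, stated in Section \ref{secdef}, and those
of Bass's negative $K$-groups, stated in Section \ref{secK}.

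\section{$\cJ$-stable bivariant $K$-theory}\label{secdef}

\subsection{Definitions}

We follow \cite[\S\S2--3]{CuWeyl}, where the facts in this subsection can be
found. The category $\lca$ consists of the complete locally convex complex
algebras with jointly continuous product, and of continuous homomorphisms. The
completed projective tensor product is written $\hot$. An algebra of countable
dimension belongs to $\lca$ when it carries the \emph{fine} topology, for which
all seminorms are continuous.

An \emph{extension} $0\to I\to R\to B\to 0$ is required to have a continuous
linear section. It is \emph{split} if the section can be taken to be a
homomorphism. Both notions are preserved by $D\hot-$ for any $D$.

Let $\Cz[0,1]$ be the algebra of smooth functions on $[0,1]$ whose derivatives
of positive order vanish at the endpoints. The functions vanishing at $1$ form
the ideal $\Cz[0,1)$, and those vanishing at both endpoints form the ideal
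$\Sigma$. Put $A[0,1]=A\hot\Cz[0,1]$ and $A[0,1)=A\hot\Cz[0,1)$, and let
$\Sigma^k$ be the $k$-th tensor power of $\Sigma$. If $\varphi:A\to B[0,1]$ is
a homomorphism, then $\ev_0\varphi$ and $\ev_1\varphi$ are called
\emph{diffotopic}. Each $A$ has a cone extension and a tensor algebra
extension,
$$0\to A\hot\Sigma\to A[0,1)\to A\to 0,\qquad 0\to JA\to TA\to A\to 0 .$$
Their middle terms are \emph{contractible}: the identity is diffotopic to zero.
The tensor algebra extension of $B$ maps to any extension
$0\to I\to R\to B\to 0$ by a morphism which is the identity on $B$. The
resulting homomorphism $JB\to I$ is the \emph{classifying map}. For the cone
extension we denote it by $\rho_B:JB\to B\hot\Sigma$.

Let $\Nz=\{1,2,\dots\}$. We write $M_\infty\subset\cK$ for the algebras of
finite and of rapidly decreasing $\Nz\times\Nz$-matrices, the former with the
fine topology. Let $p=e_{11}$ and
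$$j_A:A\to\cK\hot A,\qquad a\mapsto p\otimes a .$$
By \cite[Lemma 2.2.1]{CuWeyl}, the corner embedding $\cK\to M_2\cK$ is
diffotopic to an isomorphism, and the two maps
\begin{equation}\label{corners}
\cK\to\cK\hot\cK,\qquad x\mapsto p\otimes x,\quad x\mapsto x\otimes p
\end{equation}
are diffotopic to each other and to an isomorphism.

\subsection{Banach ideals}

A \emph{Banach ideal} in the sense of \cite{CT} is a family of ideals
$\cJ(\cH)\subset\cB(\cH)$, indexed by the separable infinite-dimensional
Hilbert spaces and compatible with unitaries. Each carries a complete norm with
$\|axb\|_{\cJ}\le\|a\|\,\|x\|_{\cJ}\|b\|$, and the tensor product of operators
is required to give a continuous homomorphism
$\cJ(\cH)\hot\cJ(\cH)\to\cJ(\cH\otimes\cH)$. We write $\cJ=\cJ(\ell^2\Nz)$. The
ideal is \emph{harmonic} if it contains $\omega=\diag(1/n)$.

From now on $\cJ$ is a fixed harmonic Banach ideal. Factoring out $\omega$
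shows that $\cK$ embeds continuously in $\cJ$, and that
\begin{equation}\label{harm}
\diag(a_n)\in\cJ,\qquad
\|\diag(a_n)\|_{\cJ}\le\|\omega\|_{\cJ}\,\sup_n n|a_n|
\end{equation}
whenever the supremum is finite. A unitary
$U:\ell^2\Nz\otimes\ell^2\Nz\to\ell^2\Nz$ gives a homomorphism
\begin{equation}\label{theta}
\theta:\cJ\hot\cJ\to\cJ\qquad\text{with}\qquad\theta(p\otimes x)=VxV^*,
\end{equation}
where $\theta(y\otimes x)=U(y\otimes x)U^*$ and $V$ is the isometry
$\xi\mapsto U(e_1\otimes\xi)$. We shall also use the two isometries with
orthogonal ranges
$$V_0e_n=e_{2n},\qquad V_1e_n=e_{2n+1}.$$

\subsection{Bivariant $kk$-theory}

The first variable of $kk^{\alg}$ will always be $\Cz$. Let
$\langle A,B\rangle$ be the set of diffotopy classes of homomorphisms $A\to B$.
By definition \cite[\S4]{CuWeyl}, the abelian group $kk_n^{\alg}(\Cz,A)$ is
$$H_n(A)=\varinjlim_k\;\langle J^{k-n}\Cz,\ \cK\hot A\hot\Sigma^k\rangle ,$$
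where the connecting maps send $\varphi$ to
$(\varphi\otimes\id_\Sigma)\circ\rho_{J^{k-n}\Cz}$. The stabilized theory is
$$kk_n^{\cJ}(\Cz,A)=H_n(A\hot\cJ).$$
We write $1\in H_0(\Cz)$ for the class of $j_{\Cz}$. Dropping the first $k$
terms of the inductive system gives a natural identification
\begin{equation}\label{shift}
H_0(A)=H_{-k}(A\hot\Sigma^k).
\end{equation}

\begin{theorem}[Cuntz]\label{kkprop}
\textup{(a)} Each $H_n$ takes the same value on diffotopic homomorphisms, and
turns $j_A$ and the corner embedding $A\to M_2A$ into isomorphisms.

\textup{(b)} An extension $0\to I\to R\to B\to 0$ gives a long exact sequence
$$\cdots\to H_n(I)\to H_n(R)\to H_n(B)\to H_{n-1}(I)\to\cdots$$
which is natural for morphisms of extensions.
\end{theorem}

Part (a) is immediate from the definition and the properties of $\cK$ recalled
above. For (b) see \cite[Theorem 5.4]{CuWeyl}.

\section{$M_2$-stable and split-exact functors}

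\subsection{Sums and conjugation}

For a functor $E:\lca\to\ab$ we abbreviate $E(\alpha)$ to $\alpha_*$.

\begin{definition}
The functor $E$ is
\begin{itemize}
\item \emph{split-exact} if it takes split extensions to short exact sequences;
\item \emph{$M_2$-stable} if it inverts the upper left corner embeddings
$A\to M_2A$;
\item \emph{weakly $\cJ$-stable} if the map $E(A)\to E(A\hot\cJ)$ given by a
rank one idempotent of $\cJ$ has a natural left inverse;
\item \emph{diffotopy invariant} if $(\ev_t)_*:E(A[0,1])\to E(A)$ is
independent of $t\in[0,1]$, for every $A$.
\end{itemize}
\end{definition}

The first two properties pass from $E$ to $E(D\hot-)$ and $E(-\hot D)$. They
hold for $H_n$ by Theorem \ref{kkprop}. The following lemma is standard.

\begin{lemma}\label{basic}
Let $E$ be split-exact and $M_2$-stable.
\begin{itemize}
\item[(a)] If $\alpha,\beta:A\to B$ are homomorphisms whose images annihilate
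each other, then $(\alpha+\beta)_*=\alpha_*+\beta_*$.
\item[(b)] Suppose that $B\in\lca$ is an ideal in a unital algebra, which need
not have a topology. Let $v,w$ be elements of that algebra which multiply $B$
continuously and satisfy $wv=1$. Then $x\mapsto vxw$ induces the identity on
$E(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By split-exactness $E(A\oplus A)=E(A)\oplus E(A)$. Now factor
$\alpha+\beta$ as the diagonal $A\to A\oplus A$ followed by the homomorphism
$(x,y)\mapsto\alpha(x)+\beta(y)$.

(b) The corner embeddings $c_1,c_2:B\to M_2B$ differ by an automorphism of
$M_2B$, so $E$ inverts both. The endomorphism
$\gamma(X)=\diag(v,1)X\diag(w,1)$ of $M_2B$ satisfies $\gamma c_2=c_2$, whence
$\gamma_*=\id$. The claim follows from $\gamma c_1(x)=c_1(vxw)$.
\end{proof}

\section{Diffotopy invariance theorem}

\subsection{The ideal of the diagonal}

Let $\kappa:\Cz\to\cJ$ be the homomorphism with $\kappa(1)=p$.

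\begin{proposition}\label{key}
If $E$ is split-exact and $M_2$-stable and $t\in[0,1]$, then $\kappa\ev_t$ and
$\kappa\ev_0$ induce the same map $E(\Cz[0,1])\to E(\cJ)$.
\end{proposition}

\begin{proof}
We use Banach algebras of Lipschitz functions, with norm
$\|g\|_\infty+\Lip(g)$. The evaluations factor through $\Lip[0,1]$, so it is
enough to compare the two maps on an element $\xi\in E(\Lip[0,1])$.
Restriction to the diagonal gives an extension
$$0\to I\to\Lip([0,1]^2)\to\Lip[0,1]\to 0 ,$$
which is split by each of the homomorphisms
$$(lf)(a,b)=f(a),\quad (mf)(a,b)=f(\tfrac{a+b}2),\quad (rf)(a,b)=f(b).$$
Hence $E(I)$ is a subgroup of $E(\Lip([0,1]^2))$, and it contains
$z=r_*\xi-l_*\xi$.

Think of a point $(a,b)$ of the square as an interval, with halves
$$h_0(a,b)=(a,\tfrac{a+b}2),\qquad h_1(a,b)=(\tfrac{a+b}2,b).$$
The maps $h_i$ fix the diagonal, so the endomorphisms
$\lambda_i(g)=g\circ h_i$ of $\Lip([0,1]^2)$ preserve $I$. From $\lambda_0l=l$,
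$\lambda_0r=m=\lambda_1l$ and $\lambda_1r=r$ we get
\begin{equation}\label{halves}
\lambda_{0*}z+\lambda_{1*}z=(m_*\xi-l_*\xi)+(r_*\xi-m_*\xi)=z .
\end{equation}

Define points of the square by $P_1=(0,t)$ and $P_{2n+i}=h_i(P_n)$ for
$i=0,1$. If $2^k\le n<2^{k+1}$, the coordinates of $P_n$ differ by
$2^{-k}t\le 2/n$. Thus $n|g(P_n)|\le2\Lip(g)$ for $g\in I$, and by
\eqref{harm} we have a continuous homomorphism
$$\sigma:I\to\cJ,\qquad\sigma(g)=\diag\bigl(g(P_n)\bigr).$$
Sorting the indices into $1$, $2n$ and $2n+1$ gives
$$\sigma(g)=g(P_1)\,p+V_0\,\sigma(\lambda_0g)\,V_0^*
+V_1\,\sigma(\lambda_1g)\,V_1^* .$$
By Lemma \ref{basic} and \eqref{halves},
$$\sigma_*z=(\kappa\ev_{P_1})_*z+\sigma_*(\lambda_{0*}z+\lambda_{1*}z)
=(\kappa\ev_{P_1})_*z+\sigma_*z .$$
Therefore $0=(\kappa\ev_{P_1})_*z=(\kappa\ev_t)_*\xi-(\kappa\ev_0)_*\xi$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{mainA}
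Let $\cJ$ be a harmonic Banach ideal. If $E:\lca\to\ab$ is split-exact,
$M_2$-stable and weakly $\cJ$-stable, then $E$ is diffotopy invariant.
\end{theorem}

\begin{proof}
By Proposition \ref{key} for the functor $E(A\hot-)$, the maps
$(\ev_t)_*$ and $(\ev_0)_*$ from $E(A[0,1])$ to $E(A)$ agree after composition
with $(\id_A\otimes\kappa)_*$. The latter map is injective by weak
$\cJ$-stability. The choice of rank one idempotent is immaterial here, by Lemma
\ref{basic}(b), since any two are conjugate by an invertible operator.
\end{proof}

\section{$K_0$ of a stable algebra}\label{secK}

\subsection{Stabilized functors}

\begin{corollary}\label{stab}
If $E$ is split-exact and $M_2$-stable, then $E(\cJ\hot-)$ is diffotopy
invariant.
\end{corollary}

\begin{proof}
The homomorphism $\cJ\hot A\hot\cJ\to\cJ\hot A$ given by
$x\otimes a\otimes y\mapsto\theta(y\otimes x)\otimes a$ is natural in $A$. By
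\eqref{theta} it sends $x\otimes a\otimes p$ to $VxV^*\otimes a$. So Lemma
\ref{basic}(b), applied to $E(-\hot A)$, shows that $E(\cJ\hot-)$ is weakly
$\cJ$-stable, and Theorem \ref{mainA} applies.
\end{proof}

\subsection{Algebraic $K$-theory}

We recall the following classical facts; see \cite[Chapter XII]{Bass} or the
survey \cite{Cor}. The functors $K_n$, $n\le0$, on not necessarily unital rings
are split-exact and $M_2$-stable. An ideal $I$ in a ring $R$ gives a natural
exact sequence
$$K_0(I)\to K_0(R)\to K_0(R/I)\xrightarrow{\partial}K_{-1}(I)
\to K_{-1}(R)\to\cdots .$$

For $n\le0$ put $F_n(A)=K_n(\cJ\hot A)$. These functors have the same exact
sequence for each extension in $\lca$, and they are diffotopy invariant by
Corollary \ref{stab}. In particular they vanish on cones, so the cone extension
gives natural isomorphisms
\begin{equation}\label{susp}
\partial:F_n(A)\xrightarrow{\ \cong\ }F_{n-1}(A\hot\Sigma).
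\end{equation}

We also need the familiar description of natural maps out of $K_0$.

\begin{lemma}\label{yoneda}
Let $E$ be split-exact and $M_2$-stable, and let $x\in E(\Cz)$. There is
exactly one natural map of sets $K_0(A)\to E(A)$ which sends $[1]\in K_0(\Cz)$
to $x$, and this map is additive.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}, addition in $E(A)$ is the composite
$$E(A)\times E(A)\xleftarrow{\cong}E(A\oplus A)\to E(M_2A)
\xleftarrow{\cong}E(A)$$
formed from the projections, the diagonal matrices and the corner embedding.
The same is true for $K_0$, so every natural map is additive.

Let $A^+$ be the unitization of $A$ and let $n$ be a power of $2$. An
idempotent $e\in M_n(A^+)$ defines a homomorphism $\Cz\to M_n(A^+)$. Let
$x_e\in E(M_n(A^+))\cong E(A^+)$ be the image of $x$. Then $x_{e\oplus0}=x_e$,
and by Lemma \ref{basic} the assignment $e\mapsto x_e$ is invariant under
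conjugation and additive on orthogonal idempotents. So $[e]\mapsto x_e$ is a
natural homomorphism $K_0(A^+)\to E(A^+)$. It restricts to the required map
between the kernels of the maps induced by $A^+\to\Cz$.

For $E=K_0$ and $x=[1]$ the construction returns $[e]$. Hence any natural map
with $[1]\mapsto x$ sends $[e]$ to $x_e$, which proves uniqueness.
\end{proof}

We denote by $\chi:K_0\to H_0$ the natural transformation with $\chi[1]=1$.

\section{Determination of $kk^{\cJ}(\Cz,A)$}

\subsection{Equivalences}

Call a homomorphism $f$ an \emph{equivalence} if $H_n(\id_D\otimes f)$ is
bijective for all $n$ and all $D\in\lca$. The maps $j_A$ are equivalences, and
equivalences are closed under composition and under tensoring with an algebra.

Let $\cZ$ be the category obtained from $\lca$ by formally inverting the
equivalences. Its morphisms are represented by zigzags of homomorphisms whose
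backward arrows are equivalences. (It does not matter for us whether they form
small sets.) The functors $H_n$, $D\hot-$ and $-\hot D$ extend to $\cZ$. A
transformation between such functors which is natural on $\lca$ is also natural
on $\cZ$.

\begin{lemma}\label{class}
If $0\to I\to R\to B\to0$ is an extension with $H_n(D\hot R)=0$ for all $n$ and
$D$, then its classifying map $JB\to I$ is an equivalence. In particular,
$\rho_B$ is an equivalence.
\end{lemma}

\begin{proof}
Since $D\hot TB$ is contractible, Theorem \ref{kkprop} shows that the boundary
maps from $H_{n+1}(D\hot B)$ to $H_n(D\hot JB)$ and to $H_n(D\hot I)$ are both
bijective. By naturality, the classifying map carries the first to the second.
\end{proof}

\begin{lemma}\label{invert}
The functor $-\hot\Sigma:\cZ\to\cZ$ is an equivalence of categories.
\end{lemma}

\begin{proof}
We construct an algebra $Q$ and equivalences
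\begin{equation}\label{zig}
Q\hot\Sigma\xleftarrow{\ \rho_Q\ }JQ\longrightarrow M_\infty
\longleftarrow\Cz .
\end{equation}
Tensoring \eqref{zig} with a variable algebra then shows that $-\hot Q$ is
quasi-inverse to $-\hot\Sigma$, because $\Sigma\hot Q\cong Q\hot\Sigma$. Let
$E$ be any of the functors $H_n(D\hot-)$.

The $\Nz\times\Nz$-matrices with finitely many nonzero entries in each row and
column form an algebra, in which $M_\infty$ is an ideal. The block diagonal sum
$s(x)=\sum_{k\ge0}(V_1^kV_0)\,x\,(V_1^kV_0)^*$ is an endomorphism of this
algebra, and
$$s(x)=V_0xV_0^*+V_1s(x)V_1^* .$$
Let $\Gamma$ be the smallest $s$-invariant subalgebra containing $M_\infty$ and
$V_0,V_1,V_0^*,V_1^*$. It has countable dimension, so with the fine topologies
$0\to M_\infty\to\Gamma\to Q\to0$ is an extension, where $Q=\Gamma/M_\infty$.
Lemma \ref{basic} gives $s_*=\id+s_*$ on $E(\Gamma)$, so $E(\Gamma)=0$. By
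Lemma \ref{class}, the classifying map $JQ\to M_\infty$ is an equivalence.

For the last arrow in \eqref{zig}, consider
$$\Cz\xrightarrow{\alpha}M_\infty\xrightarrow{\beta}\cK
\xrightarrow{\gamma}\cK\hot M_\infty ,$$
where $\alpha(1)=p$, $\beta$ is the inclusion and $\gamma(x)=x\otimes p$. The
map $(\beta\alpha)_*=(j_{\Cz})_*$ is bijective. Both $\gamma\beta$ and
$j_{M_\infty}$ factor through $M_\infty\otimes M_\infty$ with the fine
topology. There they differ by the flip, which is conjugation by a permutation
matrix. By Lemma \ref{basic}(b), $(\gamma\beta)_*=(j_{M_\infty})_*$ is
bijective too. Hence $\beta_*$ is bijective, and so is $\alpha_*$.
\end{proof}

\begin{proposition}\label{generate}
Every $x\in H_0(A)$ has the form $w_*(1)$ for a morphism $w:\Cz\to A$ of $\cZ$.
\end{proposition}

\begin{proof}
Represent $x$ by $\varphi:J^k\Cz\to\cK\hot B$, where $B=A\hot\Sigma^k$. At the
same stage of its inductive system, $1$ is represented by
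$j_{\Sigma^k}\circ\rho^k$. Here $\rho^k:J^k\Cz\to\Sigma^k$ is defined by
$\rho^0=\id_{\Cz}$ and
$\rho^{i+1}=(\rho^i\otimes\id_\Sigma)\circ\rho_{J^i\Cz}$, and it is an
equivalence by Lemma \ref{class}.

Using \eqref{shift}, regard $x$ as an element of $H_{-k}(B)$ and $1$ as an
element of $H_{-k}(\Sigma^k)$. Let $u\in H_{-k}(J^k\Cz)$ be the class of
$j_{J^k\Cz}$. Then
$$\rho^k_*u=1\qquad\text{and}\qquad\varphi_*u=(j_B)_*x .$$
The first equation holds on representatives. The two sides of the second are
represented by $j_{\cK\hot B}\circ\varphi$ and
$(\id_{\cK}\otimes j_B)\circ\varphi$, which are diffotopic by \eqref{corners}.

Thus the morphism
$j_B^{-1}\circ\varphi\circ(\rho^k)^{-1}:\Cz\hot\Sigma^k\to A\hot\Sigma^k$ of
$\cZ$ takes $1$ to $x$. By Lemma \ref{invert} it equals
$w\otimes\id_{\Sigma^k}$ for some $w:\Cz\to A$. Since \eqref{shift} is natural,
$w_*(1)=x$.
\end{proof}

\subsection{Main theorem}

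\begin{theorem}\label{mainB}
Let $\cJ$ be a harmonic Banach ideal and $A$ a locally convex algebra. Then
$$\chi:K_0(A\hot\cJ)\longrightarrow H_0(A\hot\cJ)=kk_0^{\cJ}(\Cz,A)$$
is an isomorphism, natural in $A$.
\end{theorem}

\subsection{Proof of the main theorem}

Put $S=\cJ\hot\cK$. For any algebra $B\in\lca$ let $\iota:B\to S\hot B$ be
given by $b\mapsto p\otimes p\otimes b$. We first define a natural map
$$\psi:H_0(B)\to F_0(\cK\hot B)=K_0(S\hot B).$$
Let $y_0=[p]\in F_0(\Cz)$, and let
$y_{k+1}=\partial y_k\in F_{-k-1}(J^{k+1}\Cz)$, where $\partial$ is the
boundary map of the tensor algebra extension of $J^k\Cz$. For
$\varphi:J^k\Cz\to\cK\hot B\hot\Sigma^k$ set
$$\psi[\varphi]=\partial^{-k}\varphi_*(y_k),$$
where $\partial^{-k}$ is the inverse of the $k$-fold iterate of \eqref{susp}.
This depends only on the diffotopy class of $\varphi$, since $F_{-k}$ is
diffotopy invariant. It is compatible with the connecting maps, since
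naturality of the boundary map gives
$$(\varphi\otimes\id_\Sigma)_*(\rho_{J^k\Cz})_*\,\partial y_k
=\partial\,\varphi_*y_k .$$
So $\psi$ is well defined and natural in $B$, and
$\psi(1)=[p\otimes p]=\iota_*[1]$.

We claim that
\begin{equation}\label{both}
\psi\chi=\iota_*\ \text{ on }K_0(B),\qquad
\chi\psi=\iota_*\ \text{ on }H_0(B).
\end{equation}
The two sides of the first equation are natural and agree on $[1]$, so they are
equal by Lemma \ref{yoneda}. The two sides of the second are natural
transformations $H_0\to H_0(S\hot-)$ on $\lca$, hence on $\cZ$. They agree on
$1$, because $\chi\psi(1)=\chi\iota_*[1]=\iota_*(1)$. So they are equal by
Proposition \ref{generate}.

Now take $B=\cJ\hot A\cong A\hot\cJ$. Using $\cK\subset\cJ$, define
$$\mu:S\hot B\to B,\qquad
x_1\otimes x_2\otimes x_3\otimes a\mapsto
\theta\bigl(x_1\otimes\theta(x_2\otimes x_3)\bigr)\otimes a .$$
By \eqref{theta}, $\mu\iota$ is conjugation by the isometry $V^2$ on the factor
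$\cJ$. By Lemma \ref{basic}(b) it induces the identity on $K_0(B)$ and on
$H_0(B)$. Hence \eqref{both} and the naturality of $\chi$ give
$$(\mu_*\psi)\chi=\mu_*\iota_*=\id,\qquad
\chi(\mu_*\psi)=\mu_*\chi\psi=\mu_*\iota_*=\id .$$
Thus $\mu_*\psi$ is inverse to $\chi$. \qed

\end{document}
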